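# CONSTANT TERMS AND FEIGIN'S CONJECTURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a symmetrizable Cartan matrix, and let $\psi_{\bf i}:{\bf C}_q[N]\to P_{\bf i}$ be Feigin's homomorphism to the skew polynomial algebra of a sequence ${\bf i}$. A. Berenstein proved that its image generates the skew-field of fractions of $P_{\bf i}$ exactly when ${\bf i}$ is reduced, and that its kernel then depends only on the corresponding element of the Weyl group. We give a short proof that uses no representation theory. The last variable of $P_{\bf i}$ is a ratio of two elements of the image as soon as it divides one nonzero element of the image. For reduced ${\bf i}$ such an element exists, because the constant term of a skew Laurent series is invariant under conjugation.

## 0. Introduction and main results

Feigin's homomorphism turns the generators of a quantum group into sums of $q$-commuting variables. The aim of this note is to show, by elementary algebra, that the variables can be recovered from the sums. We first fix the notation and state the results.

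Let ${\bf k}={\bf k}_0(q)$, where ${\bf k}_0$ is a field of characteristic $0$ and $q$ is an indeterminate. Let $A=(a_{ij})$ be a symmetrizable generalized Cartan matrix of size $r$. Choose positive integers $d_i$ making $C_{ij}=d_ia_{ij}$ symmetric, and put $q_i=q^{C_{ii}}$. On ${\bf Q}^r$, with basis $\alpha_1,\dots,\alpha_r$, put
$$(\alpha_i,\alpha_j)=C_{ij},\qquad \alpha_i^\vee=\alpha_i/d_i,\qquad s_i(\beta)=\beta-(\beta,\alpha_i)\alpha_i^\vee .$$
The $s_i$ generate the Weyl group $W$. We write $R(w)$ for the set of reduced expressions of $w\in W$, and $w_0$ for the longest element when $W$ is finite.

For a sequence ${\bf i}=(i_1,\dots,i_m)$ of indices, the ${\bf k}$-algebra $P_{\bf i}$ has generators $t_1,\dots,t_m$ and relations
$$t_lt_k=q^{C_{i_k,i_l}}\,t_kt_l\qquad(k<l).\tag{0.1}$$
Let $B_{\bf i}\subset P_{\bf i}$ be the subalgebra generated by the sums
$$y_j=\sum_{k:\ i_k=j}t_k\qquad(j=1,\dots,r).$$
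Every subalgebra $B\subset P_{\bf i}$ has a skew-field of fractions ${\cal F}(B)\subset{\cal F}(P_{\bf i})$; see the Appendix.

Let ${\cal U}=U_q({\bf n})$ be the algebra ${\bf f}$ of [11, Chapter 1], with scalars extended to ${\bf k}$. Its generators $E_i$ have degree $\alpha_i$ and satisfy the quantum Serre relations. The coproduct $\Delta(E_i)=E_i\otimes1+1\otimes E_i$ is multiplicative for the product
$$(a\otimes b)(c\otimes d)=q^{(\deg b,\deg c)}ac\otimes bd .$$
The quantum group ${\cal A}={\bf C}_q[N]$ is the graded dual of ${\cal U}$, with the product dual to $\Delta$. It is generated by the forms $x_i$ dual to the $E_i$, and $E_i\mapsto x_i$ is an isomorphism ${\cal U}\cong{\cal A}$. *Feigin's homomorphism* $\psi_{\bf i}:{\cal A}\to P_{\bf i}$ sends $x_j$ to $y_j$, so its image is $B_{\bf i}$. Its existence is checked in Lemma 2.1.

**Theorem 0.1** (Berenstein [1]).

*(a) If ${\bf i}$ is reduced, then ${\cal F}(B_{\bf i})={\cal F}(P_{\bf i})$.*

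*(b) If $W$ is finite and ${\bf i}\in R(w_0)$, then $\psi_{\bf i}$ is injective. Hence it induces an isomorphism ${\cal F}({\cal A})\cong{\cal F}(P_{\bf i})$.*

*(c) For every $w\in W$, the ideal $I_w={\rm Ker}\,\psi_{\bf i}$ is the same for all ${\bf i}\in R(w)$. Hence each such $\psi_{\bf i}$ induces an isomorphism ${\cal F}({\cal A}/I_w)\cong{\cal F}(P_{\bf i})$.*

*(d) If ${\cal F}(B_{\bf i})={\cal F}(P_{\bf i})$, then ${\bf i}$ is reduced.*

This comprises Theorem 0.5 and Corollary 0.7 of [1]. Part (b) is Feigin's conjecture. Iohara and Malikov [8] settled it for a particular reduced word in type $A$, and Joseph [9] treated all finite types.

The substance of the theorem is (a). The proof in [1] lets $U_q({\bf g})$ act on ${\cal A}$, locates the simple integrable modules inside ${\cal A}$, and shows that $\psi_{\bf i}$ sends certain extremal vectors to monomials. Explicit formulas for the $t_k$ were found later by Berenstein and Rupel [2] for squares of Coxeter elements, and by Oya [12] in general, by means of quantum minors and the quantum twist. Fu [5] approached the injectivity in (b) through Hall algebras.

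Our proof of (a) involves neither $U_q({\bf g})$ nor ${\cal A}$. Its only input from Lie theory is the positivity of the coroots attached to a reduced word. Unlike [2] and [12], it gives no closed formulas for the $t_k$.

The proof compares ${\bf i}$ with ${\bf i}'=(i_1,\dots,i_{m-1})$, where $m\ge1$. We regard $P_{{\bf i}'}$ as a subalgebra of $P_{\bf i}$, so that $B_{{\bf i}'}$ has the generators $y'_j=y_j-\delta_{j,i_m}t_m$. Setting $t_m=0$ defines a surjective homomorphism
$$\pi:B_{\bf i}\to B_{{\bf i}'},\qquad y_j\mapsto y'_j .$$

**Proposition 0.2.** *For any nonempty sequence ${\bf i}$, we have $t_m\in{\cal F}(B_{\bf i})$ if and only if ${\rm Ker}\,\pi\ne0$.*

**Proposition 0.3.** *If ${\bf i}$ is reduced and ${\cal F}(B_{{\bf i}'})={\cal F}(P_{{\bf i}'})$, then ${\rm Ker}\,\pi\neq0$.*

*Proof of Theorem 0.1(a).* Use induction on $m$, the case $m=0$ being trivial. By the inductive hypothesis and the two propositions, ${\cal F}(B_{\bf i})$ contains $t_m$. It therefore contains all the $y'_j$, and with them ${\cal F}(B_{{\bf i}'})={\cal F}(P_{{\bf i}'})$. $\triangleleft$

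**Example.** In type $A_2$, take ${\bf i}=(1,2,1)$, so that $y_1=t_1+t_3$ and $y_2=t_2$. The element
$$y_1y_2-qy_2y_1=(q^{-1}-q)\,t_2t_3$$
lies in ${\rm Ker}\,\pi$, and dividing it by $y_2$ recovers $t_3$. By Proposition 0.2, any nonzero element of the kernel would have sufficed. This is why we never need to find monomials in $B_{\bf i}$.

Proposition 0.2 is proved in Section 1. Section 2 derives parts (b)–(d) of the theorem. Section 3, which is independent of Sections 1 and 2, proves Proposition 0.3 by a constant term argument that we have not found in the literature. The Appendix recalls Laurent series and fractions.

## 1. Results on skew-fields

The following lemma is a variant of a known fact about torus-invariant prime ideals of Ore extensions; see [4, Lemma II.5.10] and [7, Section 3.2]. We prove it by completing the $n$-th power. Put $[n]_Q=1+Q+\dots+Q^{n-1}$.

**Lemma 1.1.** *Let $M\subset K$ be skew-fields over ${\bf k}$, and let $\sigma$ be a ${\bf k}$-automorphism of $K$ with $\sigma(M)=M$. Suppose that $Q\in{\bf k}^\times$ is not a root of unity and that $v\in K$ satisfies*
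$$\sigma(v)=Qv,\qquad vc-\sigma(c)v\in M\quad\text{for all }c\in M.\tag{1.1}$$
*If $1,v,v^2,\dots$ are left linearly dependent over $M$, then $v\in M$.*

*Proof.* Put $V_p=M+Mv+\dots+Mv^p$ and $V_{-1}=0$. These spaces are $\sigma$-stable, and (1.1) gives $v^pc\equiv\sigma^p(c)v^p \pmod{V_{p-1}}$ for $c\in M$. Let $n\geq1$ be minimal with $v^n\in V_{n-1}$. Then $1,v,\dots,v^{n-1}$ are left linearly independent over $M$.

Write $v^n\equiv av^{n-1}\pmod{V_{n-2}}$ with $a\in M$. Applying $\sigma$ shows that $\sigma(a)=Qa$. So for $b=a/[n]_Q$ we have
$$(v-b)^n\equiv v^n-\sum_{p=0}^{n-1}v^p\,b\,v^{n-1-p}\equiv v^n-[n]_Q\,bv^{n-1}\equiv0\pmod{V_{n-2}}.$$
Replacing $v$ by $v-b$ affects neither (1.1) nor the spaces $V_p$. We may thus assume that $v^n\in V_{n-2}$, and it suffices to show that $v=0$.

If $v\neq0$, then $v^n\equiv cv^p\pmod{V_{p-1}}$ for some nonzero $c\in M$ and some $0\le p\le n-2$. Applying $\sigma$ gives $\sigma(c)=Q^{n-p}c$. On the other hand, multiplying by $v$ on the left and on the right gives
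$$\sigma(c)v^{p+1}\equiv v^{n+1}\equiv cv^{p+1}\pmod{V_p}.$$
Since $p+1<n$, this forces $\sigma(c)=c$. Hence $Q^{n-p}=1$, a contradiction. $\triangleleft$

**Proof of Proposition 0.2.** If $t_m=fg^{-1}$ with $f,g\in B_{\bf i}$, then $f=t_mg$ is a nonzero element of ${\rm Ker}\,\pi$.

For the converse, put
$$i=i_m,\qquad v=y_i'=y_i-t_m,\qquad M={\cal F}(B_{\bf i})\cap{\cal F}(P_{{\bf i}'}).$$
Let $\sigma$ be the automorphism of ${\cal F}(P_{\bf i})$ given by $\sigma(t_k)=q^{C_{i_k,i}}t_k$ for all $k$. It rescales every $t_k$ and every $y_j$, so $\sigma(M)=M$. Also $\sigma(v)=q_iv$. By (0.1), $t_mc=\sigma(c)t_m$ for all $c\in{\cal F}(P_{{\bf i}'})$. Therefore
$$y_ic-\sigma(c)y_i=vc-\sigma(c)v\qquad(c\in M).$$
The left side lies in ${\cal F}(B_{\bf i})$ and the right side in ${\cal F}(P_{{\bf i}'})$, so both lie in $M$. Thus $v$ satisfies (1.1), and $\sum_nMy_i^n$ is a ring. This ring contains $B_{\bf i}$, because $y_j\in M$ for $j\ne i$.

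Now let $0\neq f\in{\rm Ker}\,\pi$, and write $f=\sum_nc_n(v+t_m)^n$ with $c_n\in M$ not all zero. View $f$ as a skew polynomial in $t_m$ over ${\cal F}(P_{{\bf i}'})$. Its coefficient of $t_m^0$ is $\sum_nc_nv^n=\pi(f)=0$. By Lemma 1.1, $v\in M$. Hence $t_m=y_i-v\in{\cal F}(B_{\bf i})$. $\triangleleft$

## 2. Feigin's conjecture and the kernels of Feigin's homomorphisms

We first recall the formula for $\psi_{\bf i}$ from [1], with the coefficientwise verification that also appears in [5]. Put $E_i^{[n]}=E_i^n/([1]_{q_i}\cdots[n]_{q_i})$. For $b\in{\bf Z}_{\geq0}^m$ put
$$E^{[b]}=E_{i_1}^{[b_1]}\cdots E_{i_m}^{[b_m]},\qquad t^b=t_1^{b_1}\cdots t_m^{b_m}.$$
The $E^{[b]}$ span the graded subspace ${\cal U}({\bf i})={\bf k}[E_{i_1}]\cdots{\bf k}[E_{i_m}]$ of ${\cal U}$.

**Lemma 2.1.** *The formula $\psi_{\bf i}(x)=\sum_bx(E^{[b]})\,t^b$ defines an algebra homomorphism ${\cal A}\to P_{\bf i}$ sending $x_j$ to $y_j$. Its kernel is the annihilator of ${\cal U}({\bf i})$.*

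*Proof.* Only multiplicativity needs checking. The $q$-binomial theorem gives $\Delta(E_i^{[n]})=\sum_pE_i^{[p]}\otimes E_i^{[n-p]}$. With $e(b,c)=\sum_{k<l}c_kb_lC_{i_k,i_l}$, we obtain
$$\Delta(E^{[a]})=\sum_{b+c=a}q^{e(b,c)}E^{[b]}\otimes E^{[c]},\qquad t^bt^c=q^{e(b,c)}t^{b+c}.$$
So $t^a$ has the same coefficient in $\psi_{\bf i}(xx')$ as in $\psi_{\bf i}(x)\psi_{\bf i}(x')$. $\triangleleft$

It follows that ${\cal A}$ is a domain. Indeed, given nonzero $x,x'\in{\cal A}$, choose for each of them a monomial in the $E_j$ on which it does not vanish. Some ${\cal U}({\bf i})$ contains both monomials, and then $\psi_{\bf i}(xx')=\psi_{\bf i}(x)\psi_{\bf i}(x')\ne0$.

**Proof of Theorem 0.1(b).** We compare growth, as is done in [8] for type $A$. Give all generators degree $1$, and write $H_R(u)=\sum_n(\dim R_n)u^n$ for a graded algebra $R$ and real $0<u<1$.

As $W$ is finite, $A$ is the Cartan matrix of a semisimple Lie algebra. Its nilpotent subalgebra ${\bf n}$ has dimension $l(w_0)=m$ and is presented by the classical Serre relations [10, Proposition 4.9 and Theorem 9.11]. The quantum Serre relations have coefficients in ${\bf Z}[q^{\pm1}]$ and become the classical ones at $q=1$. Specialization cannot raise the rank of a matrix, so $\dim{\cal U}_n\le\dim U({\bf n})_n$ for all $n$. The classical Poincaré–Birkhoff–Witt theorem now gives
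$$H_{\cal A}(u)=H_{\cal U}(u)\le(1-u)^{-m}.\tag{2.1}$$

Let $R\to R'$ be a surjection of graded domains whose kernel contains a nonzero homogeneous element $f$ of degree $d$. The kernel contains $fR$, so
$$H_{R'}(u)\le(1-u^d)H_R(u)\le d\,(1-u)H_R(u).\tag{2.2}$$
Consider the $m+1$ surjections
$${\cal A}\to B_{(i_1,\dots,i_m)}\to B_{(i_1,\dots,i_{m-1})}\to\dots\to B_\emptyset={\bf k}.$$
By part (a) and Proposition 0.3, the last $m$ of them have nonzero kernels. If the first did too, then (2.1) and (2.2) would give $1\le{\rm const}\cdot(1-u)$, which fails as $u\to1$. $\triangleleft$

**Proof of Theorem 0.1(c).** As in [1], we reduce to rank two. Suppose that $i\ne j$ and that $s_is_j$ has finite order $l$. Then $a_{ij}a_{ji}\le3$, and the Weyl group of the corresponding $2\times2$ submatrix of $A$ is dihedral of order $2l$ [10, Proposition 3.13]. The subalgebra ${\cal U}_{ij}$ generated by $E_i,E_j$ is the algebra ${\cal U}$ of that submatrix. Part (b) and Lemma 2.1, applied to the submatrix, give
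$${\cal U}(i,j,i,\dots)={\cal U}_{ij}={\cal U}(j,i,j,\dots),$$
where both sequences have $l$ terms. So ${\cal U}({\bf i})$ does not change when one of these segments of ${\bf i}$ is replaced by the other. Such replacements connect any two elements of $R(w)$ [3, Theorem 3.3.1]. By Lemma 2.1, ${\rm Ker}\,\psi_{\bf i}$ depends only on $w$. The isomorphism of skew-fields follows from (a), since ${\cal A}/I_w\cong B_{\bf i}$. $\triangleleft$

**Proof of Theorem 0.1(d).** Use induction on $m$, and let $m\geq1$. The skew-field $L'={\cal F}(B_{{\bf i}'})$ is stable under conjugation by $t_m$, so the Laurent series in $t_m$ over $L'$ form a skew-field. It contains every $y_j$, and hence, by assumption, every $t_k$. Taking coefficients of $t_m^0$, we get $t_1,\dots,t_{m-1}\in L'$. By induction, ${\bf i}'$ is a reduced expression of some $w'$.

Suppose that ${\bf i}$ is not reduced. Then $l(w's_{i_m})<l(w')$, so $w'$ has a reduced expression ending in $i_m$. By the proof of (c), ${\cal U}({\bf i}')E_{i_m}\subset{\cal U}({\bf i}')$, that is, ${\cal U}({\bf i})={\cal U}({\bf i}')$. Thus $\psi_{\bf i}$ and $\psi_{{\bf i}'}=\pi\circ\psi_{\bf i}$ have the same kernel, and $\pi$ is injective. This contradicts Proposition 0.2, since $t_m\in{\cal F}(B_{\bf i})$. $\triangleleft$

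## 3. Constant terms and proof of Proposition 0.3

Let ${\bf i}$ be reduced. Let $\rho$ be the linear form on ${\bf Q}^r$ with $\rho(\alpha_j^\vee)=1$ for all $j$, and put
$$n_k=\rho\big(s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee\big),\qquad\gamma_k=n_1\alpha_{i_1}+\dots+n_k\alpha_{i_k},\qquad\gamma_0=0.$$
Because ${\bf i}$ is reduced, $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee$ is a nonzero combination of the $\alpha_j^\vee$ with nonnegative integer coefficients [10, Lemma 3.11]. So the $n_k$ are positive integers. They are the exponents of [1, (3.2)] for the weight $\rho$. All we need from the monomials
$$z=t_1^{n_1}\cdots t_m^{n_m},\qquad z'=t_1^{n_1}\cdots t_{m-1}^{n_{m-1}}$$
is the way they commute with the variables.

**Lemma 3.1.** *Put $\mu=(\gamma_m,\cdot)-2\rho$ and $\mu'=(\gamma_{m-1},\cdot)-2\rho$. Then*
$$zt_kz^{-1}=q^{\mu(\alpha_{i_k})}t_k\quad(k\le m),\qquad z't_kz'^{-1}=q^{\mu'(\alpha_{i_k})}t_k\quad(k<m),\tag{3.1}$$
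$$z'zz'^{-1}=q_{i_m}^{\,n_m^2}\,q^{\mu'(\gamma_m)}z.\tag{3.2}$$

*Proof.* Put $\rho_k=\rho\circ s_{i_1}\cdots s_{i_k}$. Then $\rho_k=\rho_{k-1}-n_k(\alpha_{i_k},\cdot)$, so $\rho_k=\rho-(\gamma_k,\cdot)$. Since $\rho_k(\alpha_{i_k})=-\rho_{k-1}(\alpha_{i_k})$, we get
$$(\gamma_{k-1}+\gamma_k,\alpha_{i_k})=2\rho(\alpha_{i_k}).\tag{3.3}$$
By (0.1), conjugation by $z$ multiplies $t_k$ by $q$ to the power $(\gamma_m-\gamma_k,\alpha_{i_k})-(\gamma_{k-1},\alpha_{i_k})$. By (3.3), this exponent is $\mu(\alpha_{i_k})$. The same computation applies to $z'$, which proves (3.1).

Conjugation by $z'$ multiplies $t_m$ by $q$ to the power $-(\gamma_{m-1},\alpha_{i_m})$. By (3.3), this exponent is $\mu'(\alpha_{i_m})+n_mC_{i_m,i_m}$. Together with (3.1), this gives (3.2). $\triangleleft$

Every $f\in{\cal F}(P_{\bf i})$ has an expansion as a Laurent series in $t_1,\dots,t_m$. Its constant term $\tau(f)\in{\bf k}$ is linear in $f$ and invariant under conjugation (Lemma A1).

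**Proof of Proposition 0.3.** Suppose that $\pi$ is injective. Its inverse then extends to an isomorphism
$$\theta:{\cal F}(P_{{\bf i}'})={\cal F}(B_{{\bf i}'})\to{\cal F}(B_{\bf i}),\qquad\theta(y'_j)=y_j.$$
Put
$$g=\theta(z'),\qquad h=y_{i_1}^{n_1}\cdots y_{i_m}^{n_m}.$$

**Step 1.** By (3.1), $z'y_j'z'^{-1}=q^{\mu'(\alpha_j)}y'_j$. Applying $\theta$ gives $gy_jg^{-1}=q^{\mu'(\alpha_j)}y_j$, and so
$$ghg^{-1}=q^{\mu'(\gamma_m)}h.$$

**Step 2.** By (3.1), conjugation by $z$ multiplies $y'_j$ and $y_j$ by the same scalar $q^{\mu(\alpha_j)}$. It therefore preserves ${\cal F}(B_{{\bf i}'})$ and ${\cal F}(B_{\bf i})$ and commutes with $\theta$. In particular, it multiplies $g$ by the same scalar as $z'$. By (3.2),
$$gzg^{-1}=z'zz'^{-1}=q_{i_m}^{\,n_m^2}\,q^{\mu'(\gamma_m)}z.$$

**Step 3.** The first two steps give
$$g\,(hz^{-1})\,g^{-1}=q_{i_m}^{-n_m^2}\,hz^{-1}.$$
As $n_m\ne0$, taking constant terms yields $\tau(hz^{-1})=0$. But $\tau(hz^{-1})$ is the coefficient of the monomial $z$ in the polynomial $h$. When $h$ is multiplied out, each term is an ordered monomial times a power of $q$, and $z$ is one of the terms. So this coefficient is a nonempty sum of powers of $q$, which is not zero. This contradiction proves Proposition 0.3 and completes the proof of Theorem 0.1. $\triangleleft$

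## Appendix. Laurent series and fractions

Everything here is standard. Let $K$ be a skew-field with an automorphism $\sigma$. The series $\sum_{n\ge n_0}c_nt^n$ with $n_0\in{\bf Z}$ and $c_n\in K$, multiplied by the rule $tc=\sigma(c)t$, form a skew-field $K((t))$. Inverses are given by geometric series.

Starting from ${\bf k}$, adjoin $t_1,\dots,t_m$ in turn in this way. At the $k$-th step, let $\sigma$ act termwise by $t_l\mapsto q^{C_{i_l,i_k}}t_l$ for $l<k$. The result is a skew-field
$$\hat P_{\bf i}={\bf k}((t_1))\cdots((t_m))\supset P_{\bf i}.$$
Its elements are certain formal sums $f=\sum_{b\in{\bf Z}^m}f_bt^b$ with $f_b\in{\bf k}$. By induction on $m$, only finitely many pairs of terms contribute to each coefficient of a product. The *constant term* of $f$ is $\tau(f)=f_0$.

**Lemma A1.** *We have $\tau(fg)=\tau(gf)$ for all $f,g\in\hat P_{\bf i}$. Hence $\tau(gfg^{-1})=\tau(f)$ for $g\ne0$.*

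*Proof.* The monomial $t^{-b}$ is a scalar multiple of $(t^b)^{-1}$, so it commutes with $t^b$. Therefore
$$\tau(fg)=\sum_bf_bg_{-b}\,t^bt^{-b}=\sum_bg_{-b}f_b\,t^{-b}t^b=\tau(gf).\qquad\triangleleft$$

**Lemma A2** (cf. [8]). *If $B\subset P_{\bf i}$ is a subalgebra, then $fB\cap gB\ne0$ for all nonzero $f,g\in B$.*

*Proof.* Let $D(n)$ be the dimension of the space of elements of $B$ of degree at most $n$, and let $d\geq1$ bound the degrees of $f$ and $g$. If $fB\cap gB=0$, then $D(n+d)\ge2D(n)$ for all $n$. This is impossible, since $1\le D(n)\le(n+1)^m$. $\triangleleft$

By Ore's theorem [6, Chapter 6], the elements $fg^{-1}$ with $f,g\in B$ and $g\neq0$ form a skew subfield ${\cal F}(B)\subset\hat P_{\bf i}$. It is the smallest skew subfield containing $B$, and any isomorphism between two such algebras extends to their skew-fields of fractions.

## References

[1] A. Berenstein, Group-like elements in quantum groups, and Feigin's conjecture, arXiv:q-alg/9605016.

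[2] A. Berenstein, D. Rupel, Quantum cluster characters of Hall algebras, arXiv:1308.2992.

[3] A. Björner, F. Brenti, *Combinatorics of Coxeter groups*, Springer, New York, 2005.

[4] K. A. Brown, K. R. Goodearl, *Lectures on algebraic quantum groups*, Birkhäuser, Basel, 2002.

[5] C. Fu, Feigin's map revisited, arXiv:1712.00707.

[6] K. R. Goodearl, R. B. Warfield, Jr., *An introduction to noncommutative Noetherian rings*, 2nd ed., Cambridge University Press, 2004.

[7] K. R. Goodearl, M. T. Yakimov, From quantum Ore extensions to quantum tori via noncommutative UFDs, arXiv:1208.6267.

[8] K. Iohara, F. Malikov, Rings of skew polynomials and Gel'fand–Kirillov conjecture for quantum groups, *Commun. Math. Phys.* **164** (1994), 217–238.

[9] A. Joseph, Sur une conjecture de Feigin, *C. R. Acad. Sci. Paris Sér. I Math.* **320** (1995), 1441–1444.

[10] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

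[11] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, Boston, 1993.

[12] H. Oya, The Chamber Ansatz for quantum unipotent cells, arXiv:1702.00383.
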